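\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\AVOR}[1]{\cA_{#1}^{\mathrm{Vor}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathbb V}
\numberwithin{equation}{section}

\begin{document}

\title[Toroidal compactifications of $\cA_3(2)$ and of Kuga varieties]{Cohomology and Chow groups of toroidal compactifications of $\cA_3(2)$ and of Kuga varieties}
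\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Betti numbers of the Voronoi compactification of the moduli space of abelian threefolds with a level $2$ structure, and show that its rational Chow and cohomology rings agree. More generally, we determine when the cycle map is an isomorphism for a smooth toroidal compactification of the $s$-th fibre power of the universal abelian variety over $\cA_g(n)$, provided that $g\leq3$ or $n\geq2$. In genus $3$ this happens exactly for $n=1$, $s\leq5$ and for $n=2$, $s=0$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\cA_g(n)$ be the moduli stack of complex principally polarized abelian varieties of dimension $g$ with a level $n$ structure. The Kuga variety $\cX_{g,s}(n)$ is the $s$-th fibre power of its universal family, so that $\cX_{g,0}(n)=\cA_g(n)$. It is natural to study these spaces together, because the boundary of a toroidal compactification of any one of them is built from Kuga varieties of smaller genus.

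Hulek and Tommasi \cite{HT1} proved that the Voronoi compactification $\AVOR3$ has no odd cohomology and has even Betti numbers $1,2,4,6,4,2,1$. Comparing with Van der Geer's Chow ring \cite{vdG}, they concluded that its cycle map is an isomorphism. The Betti numbers of $\AVOR4$ were found later \cite{HT2,HT3}. Canning, Petersen and Ta\"ibi \cite{CPT} have now determined, by automorphic methods, when the $\ell$-adic cohomology of a smooth toroidal compactification of $\cX_{g,s}(1)$ is of Tate type. Their theorem does not control the Chow groups. In higher level, the cohomology of $\AVOR2(2)$ and $\AVOR2(3)$ is computed in \cite{LW,HW}, and Bergstr\"om and Bergvall \cite{BB} found the weighted Euler characteristic of the open space $\cA_3(2)$.

Our first result lifts the theorem of \cite{HT1} to level $2$.

\begin{thm}\label{betti}
The odd Betti numbers of $\AVOR3(2)$ vanish, and the even ones are
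$$b_0=b_{12}=1,\qquad b_2=b_{10}=64,\qquad b_4=b_8=1177,\qquad b_6=3173.$$
The cycle map $CH^\bullet(\AVOR3(2))\to H^\bullet(\AVOR3(2))$ with rational coefficients is an isomorphism.
\end{thm}

The second result says exactly how far the agreement of Chow groups and cohomology extends. For $g\leq3$ or $n\geq2$, define $c(g,n)$ by the following table.
$$
\begin{array}{c|cccc}
c(g,n)&g=1&g=2&g=3&g\geq4\\\hline
n=1&10&7&6&\\
n=2&4&2&1&0\\
n=3&2&1&0&0\\
n=4,5&1&0&0&0\\
n\geq6&0&0&0&0
\end{array}
$$

\begin{thm}\label{main}
Assume $g\leq3$ or $n\geq2$. For any smooth toroidal compactification $X$ of $\cX_{g,s}(n)$ the following are equivalent:
\begin{enumerate}
\item[(i)] the cycle map $CH^\bullet(X)\to H^\bullet(X)$ with rational coefficients is an isomorphism;
\item[(ii)] $H^{i,j}(X)=0$ for all $i\neq j$;
\item[(iii)] $s<c(g,n)$.
\end{enumerate}
\end{thm}

The isomorphism of \cite{HT1} is the case $(g,n,s)=(3,1,0)$. The first row of the table consists of the thresholds found in \cite{CPT} for Tate cohomology; in that row the new information is statement (i). The implication (ii)$\Rightarrow$(i) is predicted by the Hodge and Bloch--Beilinson conjectures, and one of our cases is not uniruled.

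\begin{cor}
The coarse space of a smooth toroidal compactification of $\cX_{3,5}(1)$ is a variety of dimension $21$ and Kodaira dimension $0$ whose rational Chow ring is isomorphic to its cohomology ring.
\end{cor}
\begin{proof}
The Kodaira dimension is given by \cite[Thm.~1]{PSS}, and $5<c(3,1)$.
\end{proof}

As in \cite{vdG,HT1}, we stratify by the torus rank. To pass from the strata to the compactification we use the Chow--K\"unneth generation property, following the work of Canning and Larson on moduli of curves \cite{CL}. Section~\ref{outline} reduces both theorems to four propositions, which are proved in Sections \ref{rank0}--\ref{rank3}. The proofs do not use Arthur's classification.

\begin{rem}
Theorem~\ref{main} leaves out $n=1$, $g\geq4$. According to \cite{CPT}, which relies on Arthur's classification, the cohomology is then of Tate type only for $g+s\leq6$. We do not decide (i) in these six cases.
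\end{rem}

\subsection*{Notation}\ \\[2pt]
\begin{tabular}{lp{9.5cm}}
$\Gamma_g(n)$& principal congruence subgroup of level $n$ in $\Sp(2g,\Z)$\\
$\AVOR g(n)$& second Voronoi compactification of $\cA_g(n)$\\
$\cM_{0,m}$& moduli space of $m$ distinct ordered points on $\PP^1$\\
$V(\sigma)$& orbit closure of a cone $\sigma$ in a toric variety\\
$e(Z)$& $\sum_{k,w}(-1)^k\dim\mathrm{Gr}^W_wH^k_c(Z)\,q^{w/2}$
\end{tabular}
\smallskip

A \emph{space} is a separated Deligne--Mumford stack of finite type over $\C$. Chow groups and cohomology have rational coefficients, so they depend only on the coarse space. A \emph{smooth toroidal compactification} is the smooth proper stack defined by a projective admissible fan all of whose cones are basic.

\section{Stratification and outline of the proofs}\label{outline}

\subsection{The strata}\label{strata}
We recall the structure of a smooth toroidal compactification $X$ of $\cX_{g,s}(n)$ from \cite[Ch.~IV, VI.1]{FC} and \cite{P}. It maps to the Satake compactification of $\cA_g(n)$. The latter is a union of copies of $\cA_{g-r}(n)$ for $0\leq r\leq g$, which we call the cusps of torus rank $r$. Let $\beta_r^0\subset X$ be the preimage of these cusps.

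To each such cusp belongs a fan. Its support consists of the tuples $(b,\ell_1,\dots,\ell_s)$, where $b$ is a positive semidefinite form on $\R^r$ with rational radical and the $\ell_i$ are linear forms vanishing on that radical. The fan is invariant under
$$\Lambda_r=\Z^{rs}\rtimes\ker\bigl(\GL(r,\Z)\to\GL(r,\Z/n)\bigr).$$
The strata over the cusp correspond to the finitely many $\Lambda_r$-orbits of cones $\sigma$ that contain a point with $b$ positive definite. The stratum of $\sigma$ is the quotient of a torus torsor over $\cX_{g-r,s+r}(n)$ by the finite stabilizer of $\sigma$.

\subsection{Results on the strata}
A space $Z$ has the \emph{Chow--K\"unneth generation property} (CKgP) if
$$CH_\bullet(Z)\otimes CH_\bullet(T)\longrightarrow CH_\bullet(Z\times T)$$
is surjective for every space $T$. In the next three propositions $g,n,s$ and $X$ are as in Theorem~\ref{main}.

\begin{prop}\label{open}
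If $s<c(g,n)$, then $\cX_{g,s}(n)$ has the CKgP.
\end{prop}

\begin{prop}\label{forms}
If $s\geq c(g,n)$ and $(g,n)\neq(3,1),(3,2)$, then $X$ carries a non-zero holomorphic form of positive degree.
\end{prop}

For the two remaining pairs we find an obstruction in the boundary.

\begin{prop}\label{odd}
If $g=3$, $n\in\{1,2\}$ and $s\geq c(3,n)$, then $X$ has non-zero cohomology in some odd degree.
\end{prop}

\begin{prop}\label{euler}
For $X=\AVOR3(2)$ one has
\begin{align*}
e(\beta_0^0)&=q^6+q^5+106q^4-481q^3+358q^2+568q-377,\\
e(\beta_1^0)&=63\,(q^5+2q^4-7q^3-7q^2+2q+1),\\
e(\beta_2^0)&=315\,(3q^4+q^3-11q^2-5q+4),\\
e(\beta_3^0)&=135\,(28q^3+35q^2+7q-7).
\end{align*}
\end{prop}

The first formula is due to Bergstr\"om and Bergvall: take dimensions in \cite[Table~1]{BB} and apply Poincar\'e duality. The factors $63$, $315$ and $135$ count the isotropic subspaces of $\F_2^6$ of dimension $r=1,2,3$, and hence the cusps of torus rank $r$. The contribution of a single cusp is computed in Sections \ref{rank1}--\ref{rank3}.

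\subsection{Chow--K\"unneth generation}
The following facts are standard; compare \cite[\S3]{CL}.

\begin{lem}\label{ck}\
\begin{enumerate}
\item[(a)] The CKgP passes to open subspaces, products, affine bundles and projective bundles. If a closed subspace of $Z$ and its complement have it, so does $Z$.
\item[(b)] If $Z'\to Z$ is proper and surjective and $Z'$ has the CKgP, so does $Z$.
\item[(c)] Let $P\to Z$ be a torsor under a connected linear algebraic group $G$. If $P$ has the CKgP, so does $Z$. The converse holds if $G$ is a torus.
\item[(d)] If $Z$ is smooth and proper and has the CKgP, its cycle map is an isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows from the definition, excision, homotopy invariance and the projective bundle formula. Part (b) holds because proper surjections induce surjections on rational Chow groups.

For a $\C^*$-torsor, $CH_\bullet(P\times T)$ is the cokernel of the first Chern class acting on $CH_\bullet(Z\times T)$. This operator is nilpotent and preserves the span of the exterior products. This proves (c) for $\C^*$, hence for tori. In general take a maximal torus $G_1$ in a Borel subgroup $G_2$. Then $P/G_1\to P/G_2$ is an iterated affine bundle, so it induces isomorphisms on Chow groups, and $P/G_2\to Z$ is proper and surjective.

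In (d) the diagonal has class $\sum a_i\times a_i'$. Hence $x=\sum\deg(x\cdot a_i)\,a_i'$ for every Chow or cohomology class $x$, which gives injectivity and surjectivity.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (i) implies (ii), and (ii) implies (iii) by Propositions \ref{forms} and \ref{odd}.

Assume (iii). The table shows that $c(h-1,n)>c(h,n)$ whenever $h\geq2$ and $c(h,n)>0$. Therefore $s+r<c(g-r,n)$ for $0\leq r<g$, and $\cX_{g-r,s+r}(n)$ has the CKgP by Proposition~\ref{open}. For $r=g$ this space is a point. By Section~\ref{strata} and Lemma~\ref{ck}, every stratum of $X$ has the CKgP. So does $X$, and (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{betti}]
The Voronoi fan is basic in genus $3$, so Theorem~\ref{main} applies. Adding the polynomials of Proposition~\ref{euler} gives
$$e(\AVOR3(2))=q^6+64q^5+1177q^4+3173q^3+1177q^2+64q+1.$$
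Since $H^k(\AVOR3(2))$ is pure of weight $k$, the coefficients are the even Betti numbers.
\end{proof}

Poincar\'e duality for $\AVOR3(2)$ is not used in the computation, so the symmetry of this polynomial is an independent check.

\section{Torus rank $0$}\label{rank0}

\subsection{Powers of Jacobians}
Let $\cC\to B$ be a family of smooth curves of genus $g$, with Jacobian $J\to B$. Products are taken over $B$, and line bundles are written additively. Let $Y_d$ be the symmetric power $\cC^{(d)}$ for $0\leq d<g$, let $Y_g=\Pic^g(\cC/B)$, and put
$$Y(d_1,\dots,d_k)=Y_{d_1}\times\dots\times Y_{d_k}.$$
A point of this space determines a curve $C$ with line bundles $L_i$ of degree $d_i$. The natural map $\cC^{\sum d_i}\to Y(d_1,\dots,d_k)$ is proper and surjective. Each of our families has a section $D$ of $\Pic^d$ for some $d>0$, and $L\mapsto dL-gD$ is then a finite surjection $Y_g\to J$.

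The first lemma is a form of the method of independent conditions used in \cite{CL}.

\begin{lem}\label{points}
Let $S$ be $\PP^2$ or a Hirzebruch surface, and let $B\subset|N|$ be the set of smooth connected curves in a complete linear system of genus $g\geq1$. The open subset of $Y(d_1,\dots,d_k)$ on which $H^1(C,N|_C-\sum L_i)=0$ has the CKgP.
\end{lem}
\begin{proof}
Put $m=\sum d_i$. By Lemma~\ref{ck}(b) it suffices to treat the preimage $U\subset\cC^m$, which is defined by $H^1(C,N|_C-\sum p_j)=0$. Stratify $U$ according to which of the points $p_j$ coincide. On a stratum, $Z=\sum p_j$ is an ordered disjoint union of punctual curvilinear subschemes of $S$ of fixed lengths. Such subschemes of length $l$ are parametrized by $S$ if $l=1$, and by an iterated affine bundle over the projectivized tangent bundle of $S$ if $l\geq2$. Hence the space of all such $Z$ has the CKgP.

Over its open subset where $H^0(S,N)\to H^0(N|_Z)$ is onto and has non-zero kernel, the members of $|N|$ containing $Z$ form a projective bundle. Points of $U$ satisfy this condition, because $H^1(S,\mathcal O_S)=0$ and $H^1(C,N|_C-Z)=0$. So the stratum is an open subset of that bundle.
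\end{proof}

The complement of this open set is defined by a linear equivalence. We shall solve it for one of the $L_i$, which leads to an induction.

\begin{lem}\label{quartic}
For the family of smooth plane quartics, $Y(d_1,\dots,d_5)$ has the CKgP whenever $m=\sum d_i\leq14$.
\end{lem}
\begin{proof}
We use induction on $m$. Here $N|_C=4K_C$. By Serre duality, the complement of the open set of Lemma~\ref{points} is the locus where $\sum L_i-3K_C$ is effective. It is empty if $m\leq11$. If $m\geq12$, one of the five $d_i$ equals $3$, say $d_1$. The complement is then the image of the proper map
$$Y(m-12,d_2,\dots,d_5)\longrightarrow Y(3,d_2,\dots,d_5)$$
which replaces the divisor $E$ in the first factor by $3K_C+E-\sum_{i\geq2}L_i$. Since $m-12\leq2$, the source has the CKgP by induction.
\end{proof}

Let $\mathcal H_g$ be the stack of double covers $\pi$ of a curve of genus $0$ by a smooth curve of genus $g$, and let $H$ be the class of a fibre of $\pi$. We use the splitting loci in its universal Picard variety, as Larson does in \cite{L}. See \cite{GS} for related results on products of hyperelliptic curves and Jacobians, and \cite{Be} for genus $1$.

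\begin{lem}\label{hyper}
Let $(g,k)$ be $(1,8)$, $(2,5)$ or $(3,4)$. Over $\mathcal H_g$, every space $Y(g,d_1,\dots,d_k)$ has the CKgP. In particular, $J^{k+1}$ has it.
\end{lem}
\begin{proof}
In all three cases
\begin{equation}\label{ineq}
k(g-1)\leq2g+5\qquad\text{and}\qquad kg\leq3g+5.
\end{equation}
Denote the line bundles by $M,L_1,\dots,L_k$, and use induction on $m=\sum d_i$.

The rank $2$ bundle $\pi_*M$ has degree $-1$, so $\PP(\pi_*M)$ is a Hirzebruch surface $S_a$ of odd invariant $a$. The surjection $\pi^*\pi_*M\to M$ embeds $C$ in it. If $\xi$ is the tautological class and $f$ is a fibre, then $K_{S_a}=-2\xi-3f$, and adjunction shows that $C$ has class $N=2\xi+(g+2)f$. Conversely, every smooth connected member of $|N|$ arises in this way, with $M=\xi|_C$. Thus the reduced stratum of $\Pic^g$ with invariant $a$ is $[B_a/\Aut(S_a)]$, where $B_a\subset|N|$ is as in Lemma~\ref{points}. The group $\Aut(S_a)$ is connected. By Lemmas \ref{points} and \ref{ck}, the open subset of $Y(g,d_1,\dots,d_k)$ on which
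$$H^1\bigl(C,\,2M+(g+2)H-\textstyle\sum L_i\bigr)=0$$
has the CKgP.

As $K_C=(g-1)H$, the complement is the locus where $\sum L_i-2M-3H$ is effective. It is empty unless $m\geq2g+6$. In that case \eqref{ineq} shows that some $d_i$, say $d_1$, equals $g$, and that $m-2g-6<g$. Solving for $L_1$ exhibits the complement as a proper image of $Y(g,m-2g-6,d_2,\dots,d_k)$, which has the CKgP by induction.
\end{proof}

Lemma~\ref{quartic} stops one step short of $J^5$. The automorphism $-1$ supplies that step.

\begin{lem}\label{parity}
Let $B$ be smooth, connected and quasi-projective, and let $gs$ be odd. If $J^{s-1}\times\cC^{(i)}$ has the CKgP for $0\leq i<g$, then so does $J^s/\pm1$.
\end{lem}
\begin{proof}
We use Chow motives over $B$. For $Z$ smooth and projective over $B$ and any space $T$, relative correspondences act on $CH_\bullet(Z\times_\C T)$, compatibly with exterior products. So the CKgP makes sense for motives, and it passes to sums, direct summands and Tate twists.

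By \cite{DM,K1,K2} one has $h(J)=\bigoplus_{i=0}^{2g}h^i$, where $-1$ acts on $h^i$ by $(-1)^i$ and $h^i=\Sym^ih^1$. Moreover, the $(g-i)$-th power of the symmetric rigidified polarization class $\theta$ identifies $h^i$ with a twist of $h^{2g-i}$.

The motive $h^1$ is a direct summand of $h(\cC)$. Indeed, let $a\colon\cC\to J$ be the map $p\mapsto dp-D$. The component $h^1\to h^{2g-1}(g-1)$ of $a_*a^*$ is multiplication by the weight $2g-2$ part of $a_*[\cC]$. The Fourier transform of this part is a symmetric rigidified divisor class, and is therefore determined on one fibre. By Poincar\'e's formula the part is a non-zero multiple of $\theta^{g-1}$, so the component is an isomorphism. It follows that $h^i$ is a summand of $h(\cC^{(i)})$.

The invariant part of $h(J^s)$ is the sum of the motives $h^{i_1}\otimes\dots\otimes h^{i_s}$ with $\sum i_j$ even. Since $gs$ is odd, some $i_j$ differs from $g$. Each of these motives is therefore a twist of a summand of $h(J^{s-1}\times\cC^{(i)})$ with $i<g$.
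\end{proof}

\subsection{Proof of Proposition~\ref{open}}
The projection $\cX_{g,s+1}(n)\to\cX_{g,s}(n)$ is proper and surjective, so we may assume $s=c(g,n)-1$. We use induction on $g$. The locus over the decomposable abelian varieties is a finite image of a union of products $\cX_{1,s}(n)\times\cX_{g-1,s}(n)$, so it has the CKgP. For $g=2,3$ the Torelli map is proper and surjective onto the indecomposable locus.

\emph{Level $1$.} Lemma~\ref{hyper} settles $\cX_{1,9}(1)$ and $\cX_{2,6}(1)$, as well as the hyperelliptic part of $\cX_{3,5}(1)$. Over the space of smooth plane quartics, $J^5/\pm1$ has the CKgP by Lemmas \ref{quartic} and \ref{parity}. So does its quotient stack by $\PGL(3)$, which maps properly onto the coarse space of the remaining part of $\cX_{3,5}(1)$.

\emph{Level $2$.} The coarse space of $\cA_3(2)$ is stratified by the moduli space of seven ordered points in general position in $\PP^2$ and by copies of $\cM_{0,8}$, $\cM_{0,6}\times\cM_{0,4}$ and $\cM_{0,4}^3$; see \cite{DO,BB}. All of these are open subsets of affine spaces.

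For $g=1,2$ let $B$ be the space of $(2g+2)$-tuples of pairwise independent linear forms $l_i$ on $\C^2$, and let $\cC$ be the family $y^2=\prod l_i(x)$. The hypersurface $W=\{y^2=\prod a_i\}\subset\C^{2g+3}$ is stratified by tori, so it has the CKgP.

Choosing a representative $(x,y)$ of a point defines a $\C^*$-torsor over $\cC$. Let $R$ be either of the subsets $\{x_1\neq0\}$ and $\{x_1=0\}$ of $\C^2\setminus0$. Over $R$, the values $a_i=l_i(x)$ are part of a coordinate system on $B$, and the torsor is open in $R\times W\times\C^{2g+2}$. So $\cC$ has the CKgP. Next, remove from $\cC^2$ the diagonal and the graph of the involution. On the $(\C^*)^2$-torsor over the rest, the vectors $x,x'$ are independent. The coordinates $l_i(x)$, $l_i(x')$ identify this torsor with an open subset of $\GL(2)\times W\times W$. So $\cC^2$ has the CKgP as well.

It follows that $J$ has the CKgP if $g=2$. If $g=1$, then $J^2$ has it, and so does $J^3/\pm1$ by Lemma~\ref{parity}. The connected group $G=\SL(2)\times(\C^*)^{2g+2}$ acts on $\cC$ by
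$$l_i\mapsto t_i^2\,l_i\circ\gamma^{-1},\qquad(x,y)\mapsto(\gamma x,\ y\textstyle\prod t_i).$$
The quotient $[B/G]$ is a finite gerbe over $\cM_{0,2g+2}$, which is the coarse space of the indecomposable locus of $\cA_g(2)$. Lemma~\ref{ck} now gives the claim for $\cX_{1,3}(2)$ and $\cX_{2,1}(2)$.

\emph{Levels $3$, $4$ and $5$.} The curves $\cA_1(4)$ and $\cA_1(5)$ are open in $\PP^1$. The surface $\cX_{1,1}(3)$ is open in the blow-up of $\PP^2$ in the base points of the Hesse pencil. Finally, $\AVOR2(3)$ is a smooth projective rational threefold, birational to the Burkhardt quartic, and it has $b_3=0$; see \cite{HW,HS}. Its Chow groups are therefore finite-dimensional, by \cite[Thm.~1]{BS} in codimension $2$. A smooth complex projective variety with finite-dimensional Chow groups has a motive which is a sum of Lefschetz motives \cite{V}, so it has the CKgP. Hence the open subset $\cA_2(3)$ has it too.\qed

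\subsection{Proof of Proposition~\ref{forms}}
We use the classical construction of differential forms from theta series, which goes back to Freitag. Holomorphic forms on smooth proper stacks pull back injectively under dominant rational maps, so we may assume $s=c(g,n)$.

A cusp form $F$ of weight $g+s+1$ for $\Gamma_g(n)$ defines a holomorphic form $F\,d\tau\wedge dz_1\wedge\dots\wedge dz_s$ of top degree on $X$. Here $d\tau$ and $dz_i$ are the standard volume forms on Siegel space and on $\C^g$. Indeed, their product has simple poles along the boundary, where $F$ vanishes; compare \cite{Ma}.

For $g=1$ and $n=1,2,3,4$ we take $F=\eta^{24/n}$. The cusp forms of weight $3$ for $\Gamma_1(5)$, in our notation for the principal congruence subgroup, form a space of dimension $4$. For $n\geq6$ the modular curve has positive genus. For $g=2$ and $n=1,2$ we take Igusa's cusp forms $\chi_{10}$ and $\chi_5$ respectively \cite{I}.

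Now let $g\geq2$. Let $L$ be an even positive definite lattice of rank $2r$, put $Q(x)=(x,x)/2$, and assume $nQ(L^\vee)\subset\Z$. Let $P$ be a pluriharmonic polynomial on $L_\C^g$ which is equivariant for a representation $\varrho$ of $\GL(g,\C)$. For $v\in(L^\vee)^g$ the series
$$\Theta(\tau)=\sum_{x\in v+L^g}P(x)\exp\Bigl(\pi\sqrt{-1}\sum_{i,j}(x_i,x_j)\tau_{ij}\Bigr)$$
is a modular form of weight $\varrho\otimes\det^r$ for $\Gamma_g(n)$. Its $\Sp(2g,\Z)$-translates are combinations of such series with the same $P$; see \cite{F}. In particular, $\Theta$ is a cusp form if $P$ vanishes on linearly dependent tuples.

Take $r=2$, and choose a basis $a,b$ of an isotropic plane in $L_\C$. Put
$$\delta(x,y)=(x,a)(y,b)-(x,b)(y,a),\qquad P(x)=\Bigl(\sum_{i<j}\delta(x_i,x_j)\,e_i\wedge e_j\Bigr)^k.$$
Then $\Theta$ has weight $(k+2,k+2,2,\dots,2)$. For $g=2$ it is a cusp form of weight $k+2$, and we take $k=c(2,n)+1$. For $g\geq3$ we take $k=g-1$. The weight then occurs in $\bigwedge^{2g-1}\Sym^2\C^g$, with highest weight vector $\bigwedge_{i\leq2,\,j\geq i}d\tau_{ij}$. So $\Theta$ defines an invariant holomorphic form of degree $2g-1<g(g+1)/2$ on Siegel space. Invariant forms of less than top degree extend to smooth compactifications \cite{FP}.

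Thus we need $\Theta\neq0$ for $k\geq3$ if $n=2$, for $k\geq2$ if $n=3$, and for $k\geq1$ if $n\geq4$. Let $v=(v_1,v_2,0,\dots,0)$, with each $v_i$ shortest in its coset. The Fourier coefficient of $\Theta$ at the Gram matrix of $v$ is $A_k\,(e_1\wedge e_2)^k$, where
$$A_k=\sum\delta(x_1,x_2)^k.$$
The sum runs over the pairs $x_i\in v_i+L$ with the same Gram matrix as $v_1,v_2$.

\emph{The case $n=3$.} Let $L\subset\C^2$ be the sum of two hexagonal root lattices. Take shortest non-zero vectors $v_1=(\lambda,0)$ and $v_2=(0,\lambda)$ of $L^\vee$. The isotropic pair of linear forms $z_1+z_2$, $\bar z_2-\bar z_1$ gives $\delta((x,0),(0,y))=2\operatorname{Re}(x\bar y)$. Each $x_i$ runs over the multiples of $v_i$ by cube roots of unity. Hence $A_k=3|\lambda|^{2k}(2^k+2(-1)^k)$, which is non-zero for $k\geq2$.

\emph{The case $n=2$.} Let $L=D_4$, so that $L^\vee$ is the Hurwitz order. Take $v_1=1$ and $v_2=(1+\mathbf i+\mathbf j+\mathbf k)/2$. The pairs in the sum are $(u,\frac12(1+w)u)$, where $u\in\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$ and $w=\pm\mathbf i\pm\mathbf j\pm\mathbf k$ has an even number of minus signs. We may take $\delta(x,y)=(\zeta,\operatorname{Im}(y\bar x))$ for any non-zero isotropic vector $\zeta$ in the complexified space of imaginary quaternions.

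The four numbers $(\zeta,w)$ can then be any numbers, not all zero, whose sum and sum of squares vanish. Choose them to be the roots of $T^4-T-1$. Then $A_k=2^{3-k}p_k$, where the power sums satisfy $(p_0,\dots,p_3)=(4,0,0,3)$ and $p_k=p_{k-3}+p_{k-4}$. So $A_k\neq0$ for all $k\geq3$ except $k=5$.

The exception is $g=6$, where we use a cusp form of weight $7$ instead. Let $L=E_8(2)\oplus D_4$, where $E_8(2)$ is $E_8$ with its form doubled. Let $v_1,\dots,v_6$ be the halves of the simple roots of a root system of type $A_6$ in $E_8$, and put $P(x)=\det((x_i,v_j))$. The shortest vectors of $v_i+L$ are $\pm v_i$. As the Dynkin diagram is connected, only $x=\pm v$ have the Gram matrix of $v$. The corresponding coefficient is $2P(v)\neq0$.

\emph{The case $n\geq4$.} The bivectors $a\wedge b$ of isotropic planes span $\bigwedge^2L_\C$. It therefore suffices to find independent vectors $v_1,v_2\in L^\vee$, each the unique shortest vector of its coset. We may replace $n$ by a divisor, and so assume that $n$ is $4$, $6$, $9$ or a prime $p\geq5$.

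For $n=4,6,9$, take one of the rank $4$ lattices above, multiply its form by $d\in\{2,3\}$, and use the vectors $v_i/d$. They lie in the interior of the Voronoi cell.

For $n=p$ it is enough to achieve $Q(v_i)<1/4$, since $Q\geq1$ on $L\setminus0$. If $p\equiv3\bmod4$, take the sum of two copies of the ring of integers of $\Q(\sqrt{-p})$, and the vector $1/\sqrt{-p}$ in each summand. If $p\equiv1\bmod4$, take a maximal order in the quaternion algebra ramified at $p$ and $\infty$, with $Q$ the reduced norm. The integer-valued form $pQ$ on $L^\vee$ has determinant $p^2/16$. By Minkowski's second theorem the product of its successive minima is at most $p^2/4$. So the second minimum is an integer $\mu$ with $\mu^3\leq p^2/4$. This gives $\mu<p/4$ for $p=5$, for $p=13$ and for all $p>16$.\qed

\section{Torus rank $1$}\label{rank1}

\subsection{Odd cohomology from the boundary}
Let $g=3$, $n\in\{1,2\}$ and $s\geq t:=c(3,n)$. Fix a cusp of torus rank $1$. Its fan $\Sigma$ is basic for a lattice $\Z\times\Z^s$ and has support $\{(b,\ell):b>0\}\cup\{0\}$. The group $\Lambda=\Z^s\rtimes\{\pm1\}$ acts by $(b,\ell)\mapsto(b,\pm\ell+nbm)$, with $m\in\Z^s$.

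Consider the bundle over $B=\cX_{2,s+1}(n)$ whose fibre is the toric variety $T_\Sigma$. Near the cusp, $X$ is the quotient by $\Lambda$ of a neighbourhood of the toric boundary in this bundle. The action of $\Lambda$ on $B$ is generated by $z_0\mapsto-z_0$ and by the maps $z_i\mapsto z_i+nm_iz_0$ for $1\leq i\leq s$.

For a non-zero cone $\sigma$ the variety $V(\sigma)$ is smooth and complete. Let $P_\sigma$ be the class of the locally finite cycle $\sum_{\sigma'\in\Lambda\sigma}V(\sigma')$ on $T_\Sigma$.

\begin{lem}\label{toric}
There are non-zero cones $\sigma,\rho\in\Sigma$ with $\dim\sigma+\dim\rho=s+1$ such that $P_\sigma$ has non-zero degree on $V(\rho)$.
\end{lem}
\begin{proof}
All ray generators have $b\geq1$ and all cones are basic, so every vector $(1,m)$ with $m\in\Z^s$ generates a ray.

Suppose first that there are several $\Lambda$-orbits of rays, as is always the case for $n=2$. Then some two-dimensional cone is spanned by rays $\sigma,\sigma'$ from different orbits. The restriction of $P_\sigma$ to $V(\sigma')$ is a non-zero effective divisor. So it has non-zero degree on some invariant curve $V(\rho)$.

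Otherwise $n=1$, $s\geq6$, and $\Sigma$ is the cone over a $\Z^s$-periodic unimodular triangulation of $\R^s$. Let $f_j$ be the number of $j$-simplices up to translation. Counting the points of $\frac1k\Z^s/\Z^s$ gives $\sum_jf_j\binom{k-1}{j}=k^s$ for all $k\geq1$. Hence
$$f_s=s!,\qquad f_{s-2}=s!\,(s+1)(3s-2)/24.$$
The average number of $s$-simplices containing an $(s-2)$-simplex is therefore
$$\binom{s+1}{2}\frac{f_s}{f_{s-2}}=\frac{12s}{3s-2}<5.$$
So there is a cone $\rho$ of dimension $s-1$ for which $V(\rho)$ is $\PP^2$ or a Hirzebruch surface.

Choose a homomorphism $\epsilon\colon\Z^{s+1}\to\Z/2$ which vanishes on the generators of $\rho$ and equals $1$ on two adjacent ray generators of the fan of $V(\rho)$. Let $D_i$ be the sum of the toric divisors of $T_\Sigma$ whose generator $v$ has $\epsilon(v)=i$. The restriction of $D_1$ to $V(\rho)$ consists of two lines in the case of $\PP^2$. In the other case it consists of both invariant sections and one or two fibres. So $D_1^2$ has degree $4$ or $8$ on $V(\rho)$. Since $D_0+D_1$ is the divisor of the character $b$, the class $D_0D_1=-D_1^2$ also has non-zero degree.

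Now $D_0D_1$ is the sum of the $V(\sigma)$ over the two-dimensional cones whose generators $v,v'$ satisfy $\epsilon(v-v')=1$. This set of cones is $\Lambda$-stable, because $\Lambda$ changes $v-v'$ only by a sign. Thus $D_0D_1$ is a finite sum of classes $P_\sigma$, and one of them has non-zero degree on $V(\rho)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{odd}]
Let $F=\chi_{10}$ if $n=1$ and $F=\chi_5$ if $n=2$. It has weight $t+4$. So
$$\omega=F\,d\tau\wedge dz_0\wedge\dots\wedge dz_t$$
is a holomorphic form of top degree $2t+5$ on a smooth toroidal compactification $X'$ of $\cX_{2,t+1}(n)$. We pull it back to $B$. There it is $\Lambda$-invariant, because each $dz_i$ is a volume form on $\C^2$.

For $0\neq\sigma\in\Sigma$ let $i_\sigma\colon Z_\sigma\to X$ be the normalization of the closure of the corresponding stratum. The stack $Z_\sigma$ is smooth and proper. By invariance, $\omega$ induces a form $\omega_\sigma$ on its part of torus rank $1$. Choose a smooth projective variety $W$ with a generically finite surjection to $Z_\sigma$, such that the projection to $X'$ is defined and regular on $W$. Then $\omega_\sigma$ is holomorphic on $W$, hence on $Z_\sigma$. The maps from $W$ to the Satake compactification through $Z_\sigma$ and through $X'$ agree. So the part of $W$ of torus rank at least $2$ maps to the boundary of $X'$, which has dimension less than $2t+5$. Consequently $\omega_\sigma$ restricts to zero on every stratum of torus rank at least $2$.

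Take $\sigma,\rho$ as in Lemma~\ref{toric}. The boundary of $X$ has normal crossings, so $Z_\sigma\times_XZ_\rho$ is smooth. On each of its components the pull-backs of $\omega_\sigma$ and $\omega_\rho$ agree: both come from $\omega$ if the generic torus rank is $1$, and both vanish otherwise. The excess intersection formula and the projection formula give
\begin{equation}\label{excess}
i_\rho^*\,i_{\sigma*}[\omega_\sigma]=[\omega_\rho]\cup i_\rho^*\,i_{\sigma*}(1).
\end{equation}

Choose a smooth projective variety $B'$ which is generically finite over a compactification of $B$. Compactifying and resolving the pull-back of the $V(\rho)$-bundle, we get a smooth projective variety $W'$. It maps to the coarse space of $Z_\rho$, and it has a morphism $u\colon W'\to B'$ with general fibre $V(\rho)$. On this fibre $i_{\sigma*}(1)$ restricts to $P_\sigma$. Pull \eqref{excess} back to $W'$ and apply $u_*$. The right hand side becomes $\deg(P_\sigma|_{V(\rho)})$ times the class of the non-zero holomorphic form induced by $\omega$ on $B'$. This class is non-zero. Hence $i_{\sigma*}[\omega_\sigma]\neq0$, and its degree $2t+5+2\dim\sigma$ is odd.
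\end{proof}

\subsection{The stratum $\beta_1^0$ of $\AVOR3(2)$}
Each cusp contributes the coarse space of $\cX_{2,1}(2)$. The decomposable locus of $\cA_2(2)$ consists of ten copies of $\cM_{0,4}^2$, over which the fibre is $\PP^1\times\PP^1$. This part contributes $10(q-2)^2(q+1)^2$.

The rest is the family of Kummer surfaces of the curves $C$ branched at points $\lambda_1,\dots,\lambda_6$, with base $\cM_{0,6}$. We count its points over $\F_q$ for odd $q$. If the count is a polynomial in $q$, then it equals $e$ by Katz's theorem \cite{Ka}.

The Kummer surface has $1+q^2+a_2$ points, where $a_2$ is the trace of Frobenius on $\bigwedge^2H^1(C)$. This trace is the coefficient of $T^2$ in the $L$-function of the double cover $C\to\PP^1$. If $\chi$ denotes the quadratic character, then
$$a_2=\sum_{f}\prod_{i=1}^6\chi(f(\lambda_i)),$$
where $f$ runs over the non-zero binary quadratic forms up to scalars.

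For fixed $f$, the sum of the product over all ordered sextuples of distinct points is $6!$ times the coefficient of $T^6$ in $\prod_{\lambda\in\PP^1(\F_q)}(1+\chi(f(\lambda))T)$. There are three types of forms.
$$
\begin{array}{l|c|c}
\text{type of }f&\text{number}&\text{polynomial}\\\hline
\text{square}&q+1&(1+T)^q\\
\text{split}&q(q+1)/2&(1-T^2)^{(q-1)/2}\\
\text{irreducible}&q(q-1)/2&(1-T^2)^{(q+1)/2}
\end{array}
$$
Dividing by $|\PGL(2,\F_q)|=q^3-q$, we find
$$\sum_{\cM_{0,6}(\F_q)}a_2=(q-2)(q-3)(q-4)(q-5)-15(q-3)^2.$$
We add $(1+q^2)(q-2)(q-3)(q-4)$ and the decomposable part. The result is $q^5+2q^4-7q^3-7q^2+2q+1$, which proves the second formula of Proposition~\ref{euler}.

\section{Torus rank $2$}\label{rank2}

We continue with $\AVOR3(2)$. Up to $\GL(2,\Z)$ there are two relevant cones,
$$\langle x_1^2,x_2^2\rangle\qquad\text{and}\qquad\langle x_1^2,x_2^2,(x_1-x_2)^2\rangle.$$
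Their stabilizers have orders $8$ and $12$, and meet $\Lambda_2$ in $\{\pm1\}^2$ and $\{\pm1\}$. Since $|\GL(2,\F_2)|=6$, they give three $\Lambda_2$-orbits and one $\Lambda_2$-orbit respectively.

Let $\V$ be the local system on $\cA_1(2)$ with fibre $H^1(E)$. In level $2$ there are three cusps and no cusp forms of weight $4$. By Eichler--Shimura, the compactly supported cohomology of $\Sym^2\V$ is $\Q^3$, in degree $1$ and weight $0$. As $e(\cA_1(2))=q-2$, the local system $\V\otimes\V=\Q(-1)\oplus\Sym^2\V$ contributes
$$w=q(q-2)-3.$$

The stratum of the second cone has fibre $(E\times E)/\pm1$ over $\cA_1(2)$. By the Leray spectral sequence its polynomial is
$$(q+1)^2(q-2)+w=q^3+q^2-5q-5.$$
For the first cone the fibre is a $\C^*$-torsor over $E\times E$, divided by $\{\pm1\}^2$. Each sign change acts by $-1$ on one factor $E$ and inverts $\C^*$. In the invariants, $H^2_c(\C^*)$ is therefore paired with the even cohomology of both factors, and $H^1_c(\C^*)$ is paired with $\V\otimes\V$. This gives
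$$q(q+1)^2(q-2)-w=q^4-4q^2+3.$$
The total for one cusp is $3q^4+q^3-11q^2-5q+4$. This proves the third formula of Proposition~\ref{euler}.

\section{Torus rank $3$}\label{rank3}

There are five $\GL(3,\Z)$-orbits of Voronoi cones that contain a positive definite form \cite[\S5]{HT1}. They are spanned by the squares of the linear forms in the first column of the following table. The stabilizer $G_\sigma\subset\GL(3,\Z)$ is the group permuting these forms up to sign.
$$
\begin{array}{l|c|c|c|c}
\text{linear forms}&|G_\sigma|&|G_\sigma\cap\Lambda_3|&\text{orbits}&e\\\hline
x_1,\ x_2,\ x_3&48&8&28&q^3-1\\
x_1,\ x_2,\ x_3,\ x_2-x_3&24&4&28&q^2+1\\
x_1,\ x_2,\ x_1-x_3,\ x_2-x_3&48&2&7&(q-1)^2\\
x_1,\ x_2,\ x_3,\ x_1-x_3,\ x_2-x_3&16&2&21&q-1\\
\text{all }x_i\text{ and }x_i-x_j&48&2&7&1
\end{array}
$$

The forms in each row are distinct modulo $2$. So an element of $G_\sigma\cap\Lambda_3$ fixes each of them up to sign, and forms in a common minimal linear relation receive the same sign. This gives the third column. The number of $\Lambda_3$-orbits is $168\,|G_\sigma\cap\Lambda_3|/|G_\sigma|$, since $|\GL(3,\F_2)|=168$.

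The last column is the polynomial of one stratum. Put $t_{ij}=\exp(\pi\sqrt{-1}\,\tau_{ij})$. In the first row the torus has coordinates $t_{12},t_{13},t_{23}$, and each sign change inverts two of them. Its invariant cohomology is $H^0\oplus H^3$, which gives $q^3-1$. In the second row the coordinates $t_{12},t_{13}$ are inverted simultaneously. The invariant cohomology is $H^0\oplus H^2$, which gives $q^2+1$. In the other rows the group acts trivially on the torus.

The sum over all orbits is $28q^3+35q^2+7q-7$. This completes the proof of Proposition~\ref{euler}.

\end{document}
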